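\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\p{\partial}
\def\b{\bar}
\def\w{\wedge}
\def\mc{\mathcal}
\def\ii{\sqrt{-1}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Short proofs for holomorphic Finsler vector bundles]{Chern forms, semi-stability and flatness of holomorphic Finsler vector bundles: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Feng, Liu and Wan on the Chern forms of a holomorphic Finsler vector bundle $(E,G)$ and their applications. The main tool is the function $|\sigma(v_1,\dots,v_m)|^2/(G(v_1)\cdots G(v_m))$, where $\sigma$ is a determinant. The second derivative test at its maximum shows that a Finsler-Einstein bundle is semi-stable, with no assumption on exterior powers. Its fibre average, together with Cramer's rule, shows that a Finsler flat bundle is Hermitian flat. Neither direct image bundles nor Monge-Amp\`ere equations are used.
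\end{abstract}
\maketitle

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ over a closed connected complex manifold $M$ of dimension $n$, and let $E^o$ be the complement of its zero section. By a Finsler metric we always mean a strongly pseudo-convex one: a function $G$ on $E$, smooth and positive on $E^o$, with $G(tv)=|t|^2G(v)$ for $t\in\mathbb C$ and with positive definite complex Hessian along the fibres of $E^o$. Real convexity is not assumed.

Let $\pi:P(E)\to M$ be the bundle of lines in $E$. The fibre Hessian of $G$ is a Hermitian metric $h^G$ on $\pi^*E$, and $\Xi=\frac{\ii}{2\pi}\p\b\p\log G$ is a first Chern form of $\mc O_{P(E)}(1)$. The horizontal part of $-2\pi\Xi$ is the Kobayashi curvature $\Psi$ (cf. \cite{Ko1}, \cite{Ko2}). In response to a question of Faran \cite{Faran}, Feng, Liu and Wan \cite{FLW} introduced the forms
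\begin{gather*}
c(E,G)=\pi_*\big(c(\pi^*E,h^G)\,\Xi^{r-1}\big),\qquad s_k(E,G)=\pi_*\Xi^{r-1+k},\\
s(E,G)=\sum_{k\ge0}s_k(E,G),\qquad \mc C(E,G)=s(E,G)^{-1},
\end{gather*}
where $\pi_*$ is integration along the fibres. We collect their main results in one statement.

\begin{thm}\label{main}
Let $G$ be a Finsler metric on $E$.
\begin{enumerate}
\item The forms $c(E,G)$ and $\mc C(E,G)$ are closed and represent the total Chern class of $E$. Each differs from the Chern form of any Hermitian metric on $E$ by a $\p\b\p$-exact form.
\item If $\Psi$ is positive (resp. negative), then $(-1)^ks_k(E,G)$ (resp. $s_k(E,G)$) is a positive $(k,k)$-form for $0\le k\le n$.
\item If $G$ is Finsler-Einstein for a K\"ahler form $\omega$, that is, if $\tr_\omega\Psi$ is constant, then $E$ is $\omega$-semi-stable.
\item $E$ admits a Finsler metric with $\Psi=0$ if and only if it admits a flat Hermitian metric.
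\end{enumerate}
\end{thm}

Section 1 contains the one new computation that we need, Lemma \ref{key}. It estimates a multilinear form along sections that are horizontal at one point. Such sections amount to Kobayashi's normal frames \cite{Ko2}. The closest precedents for the lemma are Kobayashi's vanishing theorem \cite[Theorem 7.1]{Ko1} and the maximum principles for operator norms of Rochberg \cite{Roch} and Lempert \cite{Lem}. Wu \cite{Wu} applied the latter to tensor products of Kobayashi positive bundles, after passing to convex metrics.

In Section 2 we prove (1) and (2). Here the gain is modest. Part (2), which extends a theorem of Guler \cite{Guler}, is proved as in \cite{FLW}. For (1) we keep the comparison with a Hermitian metric, but the binomial expansions of \cite{FLW} are replaced by the identity $a^{-1}-b^{-1}=a^{-1}b^{-1}(b-a)$. The Hermitian case (\cite{Mour}, \cite{Guler}, \cite{Div}), which is quoted there, is read off from a classical Gaussian integral.

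In Section 3 we prove (3), which answers a question of Kobayashi \cite{Ko2}. In \cite{FLW} it was obtained under the extra assumption that the bundles $\Lambda^mE$, $1<m<r$, are Finsler-Einstein too. The same authors later removed this assumption in two ways. In \cite{FLW1} they use a Donaldson type functional, Chen's approximate geodesics and approximate Hermitian-Einstein structures. In \cite{FLW2}, the shortest earlier proof we know, they obtain a Hermitian-Einstein metric from Berndtsson's $L^2$-metrics on direct images; semi-stability then follows from the theorem of Kobayashi and L\"ubke (\cite{Ko3}, \cite{Lub}). We keep only Kobayashi's device of replacing a subsheaf by its determinant. The rest is the second derivative test at one point. No metric on $E^*$ or $\Lambda^mE$ is constructed, and the Hermitian case is not used.

In Section 4 we prove (4). The proof in \cite{FLW} rests on Berndtsson's curvature estimate \cite{Ber} for an $L^2$-metric on $E^*$. We use Lemma \ref{key} again instead. It shows that horizontal transport preserves determinants, and Cramer's rule then makes the transport linear. The last step is the familiar compact holonomy argument for Berwald metrics (cf. Szab\'o \cite{Sz}, Aikou \cite{Aikou}). One small change in this proof also recovers the Hermitian-Einstein metric of \cite{FLW2}.

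\section{Notations and a basic formula}

Let $z^\alpha$ be local coordinates on $M$, and let $v^i$ be the fibre coordinates of a holomorphic frame of $E$. Subscripts on $G$ denote derivatives, and repeated indices are summed. We put $dd^c=\frac{\ii}{2\pi}\p\b\p$ and identify forms on $M$ with their pull-backs. For $\omega=\ii g_{\alpha\b\beta}dz^\alpha\w d\b z^\beta$, the trace of $\ii\eta_{\alpha\b\beta}dz^\alpha\w d\b z^\beta$ is $g^{\alpha\b\beta}\eta_{\alpha\b\beta}$.

Define $N_\alpha=(N^k_\alpha(z,v))$ and $\delta v^k$ on $E^o$ by
\[
G_{k\b j}N^k_\alpha=G_{\alpha\b j},\qquad \delta v^k=dv^k+N^k_\alpha dz^\alpha .
\]
The \emph{horizontal distribution} $\{\delta v=0\}$ is the orthogonal complement of the fibres for the Levi form of $G$, so it does not depend on the frame. Since $N_\alpha(z,tv)=tN_\alpha(z,v)$, it descends to $P(E)$. So do the forms
\begin{gather}
\Psi=\ii\,\Psi_{\alpha\b\beta}\,dz^\alpha\w d\b z^\beta,\qquad
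G\Psi_{\alpha\b\beta}=G_{k\b\beta}N^k_\alpha-G_{\alpha\b\beta},\label{psi}\\
\omega_{FS}=\frac{\ii}{2\pi}(\log G)_{i\b j}\,\delta v^i\w\delta\b v^j.\notag
\end{gather}
This $\Psi$ is the Kobayashi curvature of \cite{FLW}. We regard it as a family of $(1,1)$-forms $\Psi(v)$ at $x\in M$, parametrized by $[v]\in P(E_x)$. If $G$ is Hermitian with Chern curvature $R$, then $\Psi(v)=\ii\langle Rv,v\rangle/|v|^2$.

\begin{lemma}[Kobayashi \cite{Ko2}, Aikou \cite{Aikou}]\label{split}
One has
\begin{equation}\label{dec}
G_\alpha=G_kN^k_\alpha,\qquad \p G=G_k\,\delta v^k,\qquad \Xi=\omega_{FS}-\frac1{2\pi}\Psi .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating Euler's identity $G_{\b j}\b v^j=G$ gives $G_{k\b j}\b v^j=G_k$ and $G_{\alpha\b j}\b v^j=G_\alpha$. Contracting the definition of $N$ with $\b v^j$ now gives the first formula, and hence the second. Completing the square gives
\[
\ii\p\b\p G=\ii\,G_{i\b j}\,\delta v^i\w\delta\b v^j-G\Psi .
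\]
Substitute this and the second formula into $\p\b\p\log G=G^{-1}\p\b\p G-G^{-2}\p G\w\b\p G$.
\end{proof}

On each fibre $P(E_x)$, the form $\omega_{FS}$ is a K\"ahler form in the hyperplane class. Thus $\omega_{FS}^{r-1}$ is a probability measure there, and $\pi_*\Xi^{r-1}=1$. For a family $\eta(v)$ of forms at $x$ we write
\[
\Av[\eta]=\int_{P(E_x)}\eta(v)\,\omega_{FS}^{r-1}.
\]

Now let $L$ be a Hermitian holomorphic line bundle on $M$ with first Chern form $\rho/2\pi$, and let $\sigma:E^{\otimes m}\to L$ be a holomorphic bundle map. On the compact manifold
\[
X=P(E)\times_M\cdots\times_MP(E)\qquad(m\text{ factors})
\]
consider the smooth function
\[
F=\frac{|\sigma(v_1,\dots,v_m)|^2}{G(v_1)\cdots G(v_m)} .
\]
Fix a point $p=([v_1],\dots,[v_m])\in X$ over $x\in M$, and take coordinates centred at $x$. The local holomorphic sections
\begin{equation}\label{sec}
u_j(z)=v_j-N_\alpha(x,v_j)z^\alpha
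\end{equation}
of $E$ are horizontal at $x$. They define a local holomorphic section $u=([u_1],\dots,[u_m])$ of $X$ through $p$. Choose a holomorphic frame $e$ of $L$ with $|e|=1$ and $d|e|=0$ at $x$, and write $\sigma(u_1,\dots,u_m)=fe$.

\begin{lemma}\label{key}
At the point $x$,
\begin{equation}\label{keyf}
\ii\p\b\p(F\circ u)=\frac{\ii\,\p f\w\overline{\p f}}{G(v_1)\cdots G(v_m)}+F(p)\Big(\sum_{j=1}^m\Psi(v_j)-\rho\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $F\circ u=|f|^2e^{-\phi}$, where $f$ is holomorphic and $\phi=\sum_j\log G(u_j)-\log|e|^2$. Since $u_j^*\delta v=0$ at $x$, formula \eqref{dec} gives $d\phi=0$ and $\ii\p\b\p\phi=\rho-\sum_j\Psi(v_j)$ there. Now apply the product rule.
\end{proof}

\section{Chern forms and Segre forms}

Recall that $\pi_*$ commutes with $\p$ and $\b\p$, and that $\pi_*(a\w b)=a\w\pi_*b$ for a form $a$ on $M$. In particular $c(E,G)$, $s(E,G)$ and $\mc C(E,G)$ are sums of closed $(k,k)$-forms.

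Expand the powers of $\Xi$ by \eqref{dec}. Only the terms with exactly $r-1$ factors $\omega_{FS}$ survive fibre integration, so
\begin{equation}\label{segre}
(-1)^ks_k(E,G)=\binom{r-1+k}{k}\Av\Big[\Big(\frac{\Psi}{2\pi}\Big)^k\Big].
\end{equation}
Summing over $k$, we get two expressions for the total Segre form:
\begin{equation}\label{total}
s(E,G)=\pi_*(1-\Xi)^{-1}=\Av\Big[\Big(1+\frac\Psi{2\pi}\Big)^{-r}\Big].
\end{equation}

Fix a Hermitian metric $h$ on $E$, with Chern form $c(E,h)=\det(I+\frac{\ii}{2\pi}R)$. Let $\Xi_h$ and $s(E,h)$ be the forms obtained by taking $G=h$.

\begin{lemma}[\cite{Mour}, \cite{Guler}, \cite{Div}]\label{herm}
$s(E,h)\,c(E,h)=1$.
\end{lemma}

\begin{proof}
For $G=h$, $\Av$ is the mean over the unit sphere of $E_x\cong\mathbb C^r$. Let $B$ be a Hermitian matrix and $t$ a small real number. Writing $\int_{\mathbb C^r}e^{-\langle(I+tB)v,v\rangle}dv=\pi^r/\det(I+tB)$ in polar coordinates, and comparing with $t=0$, we find
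\[
\Av\big[(1+t\langle Bv,v\rangle)^{-r}\big]=\det(I+tB)^{-1}.
\]
The coefficient of each $t^k$ is a polynomial identity in the entries of $B$. It holds for all Hermitian $B$, hence identically. We may therefore substitute $B=\frac{\ii}{2\pi}R$, whose entries commute, and use \eqref{total}.
\end{proof}

We use the theorem of Bott and Chern \cite[Proposition 3.28]{BC}: the total Chern forms of two Hermitian metrics on a holomorphic vector bundle differ by $dd^c$ of a sum of $(k,k)$-forms. Thus $c(\pi^*E,h^G)-c(E,h)=dd^c\xi$ on $P(E)$ for some $\xi$. Put
\[
\zeta=\pi_*\frac{\log(G/h)}{(1-\Xi)(1-\Xi_h)} .
\]
The next theorem contains Theorem \ref{main}(1).

\begin{thm}\label{chern}
One has $s(E,G)-s(E,h)=dd^c\zeta$, and
\begin{align}
c(E,G)-c(E,h)&=dd^c\,\pi_*(\xi\,\Xi^{r-1}),\label{c1}\\
\mc C(E,G)-c(E,h)&=-dd^c\big(\mc C(E,G)\,c(E,h)\,\zeta\big).\label{c2}
\end{align}
\end{thm}

\begin{proof}
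Since $\Xi-\Xi_h=dd^c\log(G/h)$, the first assertion follows by applying $\pi_*$ to
\[
\frac1{1-\Xi}-\frac1{1-\Xi_h}=\frac{\Xi-\Xi_h}{(1-\Xi)(1-\Xi_h)} .
\]
For \eqref{c1}, multiply the equation for $\xi$ by $\Xi^{r-1}$ and apply $\pi_*$. By Lemma \ref{herm},
\[
\mc C(E,G)-c(E,h)=\mc C(E,G)\,c(E,h)\big(s(E,h)-s(E,G)\big),
\]
which gives \eqref{c2}.
\end{proof}

Subtracting \eqref{c2} from \eqref{c1} gives a Bott-Chern transgression between the two total Chern forms in closed form.

\begin{cor}\label{det}
The line bundle $\det E$ has a Hermitian metric whose first Chern form is $\mc C_1(E,G)=\frac r{2\pi}\Av[\Psi]$.
\end{cor}

\begin{proof}
The formula for $\mc C_1=-s_1$ is \eqref{segre}. The degree zero part $\zeta_0$ of $\zeta$ is a real function, and \eqref{c2} gives $\mc C_1(E,G)=c_1(E,h)-dd^c\zeta_0$. Take the metric $e^{\zeta_0}\det h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
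A $(k,k)$-form is positive if it restricts to a positive volume form on every complex $k$-plane. The $k$-th power of a positive definite $(1,1)$-form has this property, and so does an average of such powers. Apply \eqref{segre}.
\end{proof}

\section{Semi-stability of Finsler-Einstein vector bundles}

Let $\omega$ be a K\"ahler form on $M$. For a coherent sheaf $\mc F$ of positive rank, put $\deg\mc F=\int_Mc_1(\det\mc F)\w\omega^{n-1}$ and $\mu(\mc F)=\deg\mc F/\operatorname{rank}\mc F$. Semi-stability of $E$ means that $\mu(\mc F)\le\mu(E)$ for all coherent subsheaves $\mc F\subset\mc O(E)$ of rank $q$ with $0<q<r$.

Set $\kappa=2\pi n/\int_M\omega^n$. If a Hermitian line bundle $L$ has first Chern form $\rho/2\pi$, then the mean value of $\tr_\omega\rho$ on $M$ is $\kappa\deg L$. By solving the scalar Poisson equation, we can rescale the metric so that $\tr_\omega\rho=\kappa\deg L$ everywhere.

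\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\tr_\omega\Psi=\lambda$. Corollary \ref{det} gives $\lambda=\kappa\mu(E)$.

Let $\mc F$ be as above. It is torsion-free, hence locally free outside an analytic set of codimension at least two, and there $\det\mc F=\Lambda^q\mc F$ (cf. \cite[Chapter V]{Ko3}). By Hartogs' theorem the inclusion induces a non-zero map $\iota:\det\mc F\to\Lambda^qE$ on all of $M$. Put $m=r-q$ and $L=\operatorname{Hom}(\det\mc F,\det E)$. Then
\[
\sigma(v_1,\dots,v_m)=\iota(\,\cdot\,)\w v_1\w\cdots\w v_m
\]
is a non-zero holomorphic map $E^{\otimes m}\to L$. Give $L$ a metric with $\tr_\omega\rho=\kappa\deg L$.

Let $p\in X$ be a maximum point of $F$. Then $F(p)>0$, and $F\circ u$ has a maximum at $x$. Taking the trace of \eqref{keyf}, we obtain
\[
0\ \ge\ F(p)\,(m\lambda-\kappa\deg L).
\]
Hence $\deg E-\deg\mc F=\deg L\ge(r-q)\mu(E)$, that is, $\mu(\mc F)\le\mu(E)$.
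\end{proof}

For completeness we also derive the two inequalities of \cite[Section 3]{FLW}, which extend those of Kobayashi-L\"ubke and Diverio \cite{Div}.

\begin{cor}
Suppose $n\ge2$ and $\tr_\omega\Psi=\lambda$. Then, at every point of $M$,
\begin{align*}
\big((r-1)\mc C_1(E,G)^2-2r\,\mc C_2(E,G)\big)\w\omega^{n-2}&\le0,\\
s_2(E,G)\w\omega^{n-2}&\le\frac{r(r+1)\lambda^2}{8\pi^2n^2}\,\omega^n .
\end{align*}
Equality holds if and only if $\Psi=\frac{2\pi}r\mc C_1(E,G)$, respectively $\Psi=\frac\lambda n\omega$, over that point.
\end{cor}

\begin{proof}
A trace-free real $(1,1)$-form $\eta$ satisfies $\eta^2\w\omega^{n-2}\le0$, with equality only for $\eta=0$, as one sees by diagonalizing it. By \eqref{segre} and $\mc C_2=s_1^2-s_2$,
\[
(r-1)\mc C_1^2-2r\,\mc C_2=\frac{r^2(r+1)}{4\pi^2}\Av\big[(\Psi-\Av[\Psi])^2\big],\qquad
s_2=\frac{r(r+1)}{8\pi^2}\Av[\Psi^2].
\]
Take $\eta=\Psi-\Av[\Psi]$ and $\eta=\Psi-\frac\lambda n\omega$, respectively.
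\end{proof}

\section{Flat Finsler metrics}

In this section $M$ need not be K\"ahler. A flat Hermitian metric has $\Psi=0$, so Theorem \ref{main}(4) follows from the next statement.

\begin{thm}\label{flat}
If $\Psi=0$, then $E$ has a flat Hermitian metric whose parallel transport preserves $G$.
\end{thm}

\begin{proof}
We apply Lemma \ref{key} with $m=r$, $L=\det E$ and $\sigma(v_1,\dots,v_r)=v_1\w\cdots\w v_r$. We give $L$ the metric of Corollary \ref{det}, so that $\rho=0$.

\smallskip
\emph{Step 1: the determinant is horizontally constant.} Let $\Pi:X\to M$ be the projection, and let $T$ be the product of the pull-backs of $\omega_{FS}^{r-1}$ from the $r$ factors of $X$. It is a volume form on each fibre $X_x$, and its contraction with any vector tangent to $u$ at $p$ vanishes. It is closed because $\omega_{FS}=\Xi$. So by \eqref{keyf}, the function $\varphi=\Pi_*(FT)$ on $M$ satisfies
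\begin{equation}\label{psh}
\ii\p\b\p\varphi=\Pi_*(\ii\p\b\p F\w T)=\int_{X_x}\frac{\ii\,\p f\w\overline{\p f}}{G(v_1)\cdots G(v_r)}\;T\ \ge\ 0 .
\end{equation}
Since $M$ is closed, $\varphi$ is constant. The integrand is continuous and semi-positive, so $\p f(x)=0$ for every $p\in X$.

\smallskip
\emph{Step 2: $N_\alpha$ is linear in $v$.} Choose the frame $e_1,\dots,e_r$ of $E$ near $x$ so that $e_1\w\cdots\w e_r=e$. Then $f=\det(u_1,\dots,u_r)$, and by \eqref{sec} Step 1 says that
\[
\sum_{j=1}^r\det\big(v_1,\dots,N_\alpha(x,v_j),\dots,v_r\big)=0\qquad\text{for all }v_1,\dots,v_r\in E^o_x .
\]
Take $v_k=v$ and $v_j=e_j$ for $j\ne k$. The $k$-th term is $N^k_\alpha(x,v)$, and all the other terms are linear in $v$. So $N_\alpha(x,v)$ is linear in $v$. A change of frame preserves this property. Hence in every frame $N_\alpha(z,v)=\Gamma_\alpha(z)v$ with smooth matrices $\Gamma_\alpha$, and the horizontal distribution is that of a linear connection $\nabla=d+\Gamma_\alpha dz^\alpha$ on $E$.

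\smallskip
\emph{Step 3: $\nabla$ is unitary and flat.} By \eqref{dec}, parallel transport preserves $G$. The linear automorphisms of $E_x$ that preserve $G$ form a compact group, so the holonomy preserves a Hermitian inner product on $E_x$. Transporting it gives a parallel Hermitian metric on $E$. Since $\nabla^{0,1}=\b\p$, the connection $\nabla$ is the Chern connection of this metric, with curvature $R_{\alpha\b\beta}=-\p\Gamma_\alpha/\p\b z^\beta$.

Differentiating $G_\alpha=G_kN^k_\alpha$ in $\b z^\beta$ and using \eqref{psi} gives $G\Psi_{\alpha\b\beta}=G_k(R_{\alpha\b\beta}v)^k$. Differentiating this in $\b v^l$ gives
\begin{equation}\label{curv}
\frac{\p}{\p\b v^l}\big(G\Psi_{\alpha\b\beta}\big)=G_{k\b l}\,(R_{\alpha\b\beta}v)^k .
\end{equation}
As $\Psi=0$ and $(G_{k\b l})$ is invertible, $R=0$.
\end{proof}

\begin{rem}
In a parallel frame, $G$ does not depend on $z$. So on a closed manifold, $\Psi=0$ already implies the formally stronger flatness condition of Aikou \cite{Aikou}.
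\end{rem}

The same argument gives the Hermitian-Einstein metric found in \cite{FLW2} for K\"ahler $\omega$. The linearity of $N_\alpha$ corresponds to the vanishing of the Kodaira-Spencer term in Berndtsson's curvature formula (cf. \cite{Ber2}), so we claim novelty only for the proof.

\begin{thm}
Let $\omega$ be any Hermitian metric on $M$, and suppose that $\tr_\omega\Psi=\lambda$ is constant. Then $E$ has a Hermitian metric with $g^{\alpha\b\beta}R_{\alpha\b\beta}=\lambda I$ whose parallel transport preserves $G$.
\end{thm}

\begin{proof}
Keep the notation of the previous proof. Now $\rho=r\Av[\Psi]$, so the last term of \eqref{keyf} is trace-free. The form $T$ need not be closed, and we replace it by the product $T'$ formed in the same way from the closed form
\[
\Xi+\frac1r\,\mc C_1(E,G)=\omega_{FS}-\frac1{2\pi}\big(\Psi-\Av[\Psi]\big).
\]
We still have $\varphi=\Pi_*(FT')$. Moreover $(\Psi-\Av[\Psi])\w\omega^{n-1}=0$, and so $T'\w\omega^{n-1}=T\w\omega^{n-1}$. Hence \eqref{psh} remains true after taking $\tr_\omega$. By Hopf's maximum principle $\varphi$ is constant, and again $\p f(x)=0$ for all $p$.

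Steps 2 and 3 apply without change up to \eqref{curv}. The trace of \eqref{curv} reads
\[
G_{k\b l}\,(g^{\alpha\b\beta}R_{\alpha\b\beta}v)^k=\lambda G_{\b l}=\lambda G_{k\b l}v^k,
\]
so $g^{\alpha\b\beta}R_{\alpha\b\beta}=\lambda I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aikou} T. Aikou, \textsl{Finsler geometry on complex vector bundles}, MSRI Publications 50 (2004), 83--105.

\bibitem{Ber} B. Berndtsson, \textsl{Positivity of direct image bundles and convexity on the space of K\"ahler metrics}, J. Differential Geom. 81 (2009), 457--482.

\bibitem{Ber2} B. Berndtsson, \textsl{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011), 1201--1218.

\bibitem{BC} R. Bott, S. S. Chern, \textsl{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. 114 (1965), 71--112.

\bibitem{Div} S. Diverio, \textsl{Segre forms and Kobayashi-L\"ubke inequality}, Math. Z. 283 (2016); arXiv:1503.02512.

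\bibitem{Faran} J. Faran, \textsl{The equivalence problem for complex Finsler Hamiltonians}, in Finsler Geometry, Contemp. Math. 196, Amer. Math. Soc., 1996.

\bibitem{FLW} H. Feng, K. Liu, X. Wan, \textsl{Chern forms of holomorphic Finsler vector bundles and some applications}, Internat. J. Math. 27 (2016); arXiv:1507.01216.

\bibitem{FLW1} H. Feng, K. Liu, X. Wan, \textsl{A Donaldson type functional on a holomorphic Finsler vector bundle}, Math. Ann. 369 (2017); arXiv:1507.01217.

\bibitem{FLW2} H. Feng, K. Liu, X. Wan, \textsl{Geodesic-Einstein metrics and nonlinear stabilities}, Trans. Amer. Math. Soc. 371 (2019), 8029--8049.

\bibitem{Guler} D. Guler, \textsl{On Segre forms of positive vector bundles}, Canad. Math. Bull. 55 (2012), 108--113.

\bibitem{Ko1} S. Kobayashi, \textsl{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. 57 (1975), 153--166.

\bibitem{Ko2} S. Kobayashi, \textsl{Complex Finsler vector bundles}, in Finsler Geometry, Contemp. Math. 196, Amer. Math. Soc., 1996.

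\bibitem{Ko3} S. Kobayashi, Differential Geometry of Complex Vector Bundles, Iwanami and Princeton Univ. Press, 1987.

\bibitem{Lem} L. Lempert, \textsl{A maximum principle for Hermitian (and other) metrics}, Proc. Amer. Math. Soc. 143 (2015), 2193--2200.

\bibitem{Lub} M. L\"ubke, \textsl{Stability of Einstein-Hermitian vector bundles}, Manuscripta Math. 42 (1983), 245--257.

\bibitem{Mour} C. Mourougane, \textsl{Computations of Bott-Chern classes on $\mathbb P(E)$}, Duke Math. J. 124 (2004), 389--420.

\bibitem{Roch} R. Rochberg, \textsl{Interpolation of Banach spaces and negatively curved vector bundles}, Pacific J. Math. 110 (1984), 355--376.

\bibitem{Sz} Z. I. Szab\'o, \textsl{Positive definite Berwald spaces}, Tensor (N.S.) 35 (1981), 25--39.

\bibitem{Wu} K.-R. Wu, \textsl{Positively curved Finsler metrics on vector bundles III}, arXiv:2312.16848.

\end{thebibliography}
\end{document}
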